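\documentclass[onecolumn,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\DE}{\rho_{_{DE}}}
\newcommand{\DM}{\rho_{_{DM}}}

\begin{document}

\title{Thermodynamics and the sign of the interaction\\ in holographic dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Generalized Second Law (GSL) is imposed on the cutoff of holographic dark energy coupled to dark matter in a flat Friedmann-Lemaitre-Robertson-Walker background, with the coupling left unspecified. We classify the cutoffs for which the law holds whatever the coupling. For an arbitrary cutoff, a power-law entropy and any temperature history, we integrate the law. This gives the least energy transfer allowed, and necessary and sufficient conditions for the interaction to remain non-positive. For a $\Lambda$CDM expansion we determine exactly when the interaction is forced to change sign. We then treat the event horizon and the Ricci and Ricci-like cutoffs. For the last two, the GSL prevents a decelerating universe from ever becoming phantom, and we find the exact parameter region in which it makes the interaction positive throughout the accelerated era.
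\end{abstract}

\section{Introduction}

Supernova distances \cite{SN} and baryon acoustic oscillations \cite{DESI} show that the expansion of the universe is speeding up. Holographic dark energy (HDE) attributes this to a density fixed by an infrared length, $\DE=3c^2/L^2$ \cite{CKN,Li}. The cutoff $L$ has been identified with the event horizon \cite{Li}, with the Ricci length \cite{Gao} and with a Ricci-like combination of $H^2$ and $\dot H$ \cite{GO}. All of these belong to the family of Nojiri and Odintsov \cite{NO}. Tsallis and Barrow entropies change the power of $L$ in the density \cite{Tsallis,Barrow}.

If dark energy and dark matter exchange energy at a rate $Q$, a basic question is the direction of the flow. Some fits suggest that it reverses during the evolution \cite{CaiSu,Guo}, and couplings with this property have been proposed and checked against the second law \cite{SunYue}. In \cite{PavonWang} the sign of $Q$ is tied to the temperature difference of the two fluids in a comoving volume, so that a reversal requires the temperatures to cross \cite{Recon}. That argument gives no information when the temperatures agree.

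A different constraint comes from the Generalized Second Law (GSL), which adds the entropy of a bounding surface to that of its contents. In \cite{JSS,Karami} it is shown to hold on the apparent horizon for any interaction. In \cite{WGA} it is shown to fail on the event horizon for particular equations of state. In \cite{Sadjadi} the growth of the horizon entropy alone is used to constrain phantom crossings. In \cite{Mathew} interacting Ricci dark energy is tested on the apparent and event horizons, and in \cite{Khur} one Nojiri-Odintsov cutoff is tested graphically for prescribed couplings. Recently, the authors of \cite{Cruz} used the law on the apparent horizon to constrain the exponent of generalized entropies.

The closest work is that of Arevalo, Cifuentes and Pe\~na \cite{ACP}, whose framework we adopt. They take the cutoff itself as the bounding surface, leave $Q$ free, and bound it at each instant in terms of the pressure and the density ratio at that instant. Since these quantities depend on $Q$, the bounds leave open which complete histories are allowed. In particular, they conclude that a negative interaction cannot be excluded.

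Our goal is to decide this question by solving the GSL as a differential inequality. The entropy rate and the instantaneous bound are those of \cite{ACP}, extended to other entropies and temperatures. Results 1 to 5 are new to our knowledge, apart from the special cases credited in the text.

The article is arranged as follows. Section 2 obtains the entropy rate and finds the cutoffs that leave $Q$ unconstrained. Section 3 determines the sign of $Q$ for a general cutoff and then turns to specific horizons. Section 4 discusses the results and their assumptions.

\section{Entropy production and the Generalized Second Law}

We set $8\pi G=1$ and consider an expanding flat universe with pressureless dark matter and dark energy of pressure $p$:
\begin{gather}
3H^2=\rho=\DE+\DM,\qquad 2\dot H=-(\rho+p), \label{fried}\\
\dot\rho_{_{DM}}+3H\DM=Q,\qquad \dot\rho_{_{DE}}+3H(\DE+p)=-Q. \label{cons}
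\end{gather}
Once the cutoff fixes $\DE$, any expansion history solves these equations, with $p$ read from (\ref{fried}) and $Q$ from (\ref{cons}). Leaving $Q$ free therefore amounts to leaving $H$ free. A prime denotes $d/dN$ with $N=\ln a$, the subscript $0$ denotes the present, and $a_0=1$. With $q$ the deceleration parameter, we write
\begin{equation}
\epsilon=-\frac{\dot H}{H^2}=1+q,\quad \Omega=\frac{\DE}{\rho},\quad r=\frac{\DM}{\DE},\quad \Gamma=\frac{Q}{3H^3},\quad \ell=\frac{L'}{L}.
\end{equation}

As in \cite{JSS,ACP}, the fluids in the volume $V=4\pi L^3/3$ share a temperature $T>0$ and obey $T\,dS_{in}=d(\rho V)+p\,dV$. Using $\rho'=-3(\rho+p)$ and $\rho+p=2\epsilon H^2$, we get $TS_{in}'=8\pi\epsilon H^2L^3(\ell-1)$. The surface carries an entropy $S_h(L)$ with $dS_h/dL>0$. The total $S_{tot}=S_{in}+S_h$ then changes according to
\begin{equation}
\sigma\equiv\frac{S_{tot}'}{L\,dS_h/dL}=(1+y)\,\ell-y,\qquad
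y\equiv\frac{\epsilon H^2L^2}{\theta},\qquad
\theta\equiv\frac{T}{8\pi}\frac{dS_h}{dL}. \label{sigma}
\end{equation}
The GSL is the condition $\sigma\ge0$. For $S_h=8\pi^2L^2$ and $T=1/(2\pi L)$ we have $\theta=1$, and (\ref{sigma}) is Eq.~(13) of \cite{ACP}.

We first ask when this condition says nothing about $Q$. Let $T$ be a continuous function of $L$, and consider a general cutoff \cite{NO}
\begin{equation}
L=\mathcal L\big(a,L_P,L_E,H,\dot H,\dots,H^{(j)}\big),
\end{equation}
where $\mathcal L$ is $C^1$ on an open set on which $\DM>0$. The particle and event horizons are
\begin{equation}
L_P=a\int_0^a\frac{d\tilde a}{\tilde a^2H},\qquad L_E=a\int_a^\infty\frac{d\tilde a}{\tilde a^2H},
\end{equation}
so that $L_P'=L_P+1/H$ and $L_E'=L_E-1/H$. We call a cutoff \emph{unconditional} if $\sigma\ge0$ for every history, at every instant at which the arguments of $\mathcal L$ lie in its domain. We call it \emph{weakly unconditional} if this holds at the instants with $\dot H<0$. At a given instant, all the arguments and also $H^{(j+1)}$ can be prescribed independently, because $L_P$ and $L_E$ can be adjusted by changing $H$ at other times.

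Suppose that $j\ge1$ and that $\partial\mathcal L/\partial H^{(j)}\neq0$ at a point with $\dot H<0$. There $y>0$ is fixed, while $\ell$ is an affine function of $H^{(j+1)}$ with nonzero slope. Some value of $H^{(j+1)}$ therefore makes $\sigma<0$.

It remains to study $j=0$. The chain rule gives $\ell=\mu+\nu y$, where
\begin{equation}
\mu=\left[a\frac{\partial}{\partial a}+\Big(L_P+\frac1H\Big)\frac{\partial}{\partial L_P}+\Big(L_E-\frac1H\Big)\frac{\partial}{\partial L_E}\right]\ln\mathcal L,
\qquad
\nu=\theta\,\frac{\partial(\mathcal L^{-2})}{\partial(H^2)}
\end{equation}
do not depend on $\dot H$. Hence
\begin{equation}
\sigma=\nu y^2+(\mu+\nu-1)\,y+\mu, \label{quad}
\end{equation}
and $y$ takes all real values as $\dot H$ varies. This polynomial is non-negative for all $y>0$ exactly when $\mu,\nu\ge0$ and $\mu+\nu-1\ge-2\sqrt{\mu\nu}$. It is also non-negative for all $y<0$ exactly when, in addition, $\mu+\nu-1\le2\sqrt{\mu\nu}$. Completing the squares, we obtain the following.

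\medskip\noindent\textbf{Result 1.} \emph{A cutoff that depends on a derivative of $H$ in the region $\dot H<0$ is not weakly unconditional. A cutoff $\mathcal L(a,L_P,L_E,H)$ is weakly unconditional if and only if $\mu,\nu\ge0$ and $\sqrt\mu+\sqrt\nu\ge1$ throughout its domain. It is unconditional if and only if $\mu,\nu\ge0$ and}
\begin{equation}
\left|\sqrt\mu-\sqrt\nu\right|\le1\le\sqrt\mu+\sqrt\nu . \label{tri}
\end{equation}

For a cutoff that depends on $H$ alone, $\mu=0$ and (\ref{tri}) forces $\nu=1$. This is equivalent to $T\dot S_h=4\pi L^3H(\rho+p)$, the Clausius relation used on the apparent horizon in \cite{CaiKim}. For such cutoffs, the second law holds for all interactions precisely when this first law holds.

\section{Horizons and the Sign of the Interaction}

We now take $S_h\propto L^{4-n}$ with $0<n<3$, and
\begin{equation}
v\equiv\DE=\frac{3c^2}{8\pi^2}\frac{S_h}{L^4}\propto L^{-n},\qquad
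T=\frac{b}{2\pi L},\qquad k\equiv\frac{2c^2}{(4-n)\,b}.
\end{equation}
The area law has $n=2$, Barrow entropy has $n=2-\Delta$, and Tsallis entropy has $n=4-2\delta_T$. The factor $b(N)>0$ is any continuous function. The setting of \cite{ACP} is $n=2$, $b=1$, $k=c^2$.

In these variables $y=k\epsilon/\Omega$ and $\ell=-v'/(nv)$. Let a $C^1$ expansion history $H(N)$ with $\epsilon\ge0$ be given, extending to $a=\infty$. The GSL becomes
\begin{equation}
v'\le-G(N,v),\qquad G(N,v)\equiv\frac{n\kappa v}{v+\kappa},\qquad \kappa\equiv k\epsilon\rho. \label{gsl}
\end{equation}
From (\ref{cons}) we have $Q/H=-3p-3v-v'$, so (\ref{gsl}) is equivalent to
\begin{equation}
\frac QH\ge B(N,v)\equiv-3p-3v+G(N,v),\qquad
\frac B\rho=3-2\epsilon-3\Omega+\frac{nk\epsilon\,\Omega}{\Omega+k\epsilon}. \label{B}
\end{equation}
For $n=2$ and $k=c^2$, $B/\rho$ is the lower limit $f+g$ of \cite{ACP}. Their upper limit comes from assuming $q<0$ and $r'<0$, which we do not do. Since $0\le\partial G/\partial v<n<3$, \emph{$G$ is non-decreasing in $v$ and $B$ is strictly decreasing in $v$}.

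We fix $0<v_0<\rho_0$. A function $v(N)$ is \emph{admissible} if it is locally Lipschitz, $v(0)=v_0$, $0<v<\rho$, and (\ref{gsl}) holds. Inequalities involving $Q$ or derivatives are meant almost everywhere. No form of the cutoff is assumed, so a restriction on admissible functions applies to every cutoff.

Let $\bar v$ be the \emph{isentropic} density, defined by $\bar v'=-G(N,\bar v)$ and $\bar v(0)=v_0$. It exists and is positive at all times, because $0\le G\le nv$. For an admissible $v$, the mean value theorem gives $(v-\bar v)'\le-\gamma\,(v-\bar v)$ for a bounded function $\gamma(N)$. Thus $(v-\bar v)\exp\int_0^N\gamma$ is non-increasing, and
\begin{equation}
v\ge\bar v\quad(N\le0),\qquad v\le\bar v\quad(N\ge0). \label{comp}
\end{equation}
Since $a^3Q=d(a^3\DM)/dt$, for $t_1\le t_0\le t_2$ we get
\begin{equation}
\int_{t_1}^{t_2}a^3Q\,dt\;\ge\;\Big[a^3(\rho-\bar v)\Big]_{t_1}^{t_2}. \label{transfer}
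\end{equation}
Unlike (\ref{B}), the right side does not involve the unknown evolution of $\Omega$.

We next ask whether $Q\le0$ is possible, starting with an interval that ends at $t_0$. If $Q\le0$ there, then $a^3\DM\ge\rho_{_{DM},0}$. This means $v\le v_u$, where $v_u\equiv\rho-\rho_{_{DM},0}\,a^{-3}$ is the uncoupled solution. Hence $v_u>0$ and $B(N,v_u)\le B(N,v)\le Q/H\le0$. By (\ref{B}), $v_u$ is then itself admissible. The converse is immediate, since $v_u$ has $Q=0$.

Suppose now that $Q\le0$ for all $N\ge0$. Then $B(N,v)\le0$, at every $N\ge0$ by continuity. Because $v\le\bar v$ and $v<\rho$, it follows that $B(N,\bar v)\le0$ and $B(N,\rho)<0$. Setting $\Omega=1$ in (\ref{B}), these two conditions read
\begin{equation}
B(N,\bar v)\le0\quad\text{and}\quad \epsilon>\max\Big\{0,\ \frac n2-\frac1k\Big\}\qquad\text{for all }N\ge0. \label{future}
\end{equation}

These conditions are also sufficient. Assume them and put
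\[
A(N)\equiv-B(N,\rho)=-\rho'-G(N,\rho)>0 .
\]
Define
\begin{equation}
\varphi(N)=e^{-3N}\min_{0\le \tilde N\le N}e^{3\tilde N}A(\tilde N),\qquad
\eta(N)=\tau\int_N^\infty\varphi\,d\tilde N,
\end{equation}
with $0<\tau\le1$ small enough that $\eta(0)\le\rho_0-v_0$. The function $\tilde v=\rho-\eta$ has three properties.
\begin{itemize}
\item Since $0<\varphi\le A<-\rho'$, we have $0<\eta<\rho$, so $0<\tilde v<\rho$.
\item Since $e^{3N}\varphi$ is non-increasing, $3\eta\le\tau\varphi=-\eta'$. The dark matter density of $\tilde v$ is $\eta$, so its interaction is non-positive.
\item We have $\tilde v'=\rho'+\tau\varphi\le\rho'+A=-G(N,\rho)\le-G(N,\tilde v)$, so the GSL holds.
\end{itemize}
The isentropic density also obeys the GSL, and its interaction $HB(N,\bar v)$ is non-positive. Therefore $v=\min\{\bar v,\tilde v\}$, which starts at $v_0$ and stays below $\rho$, is admissible and has $Q\le0$.

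\medskip\noindent\textbf{Result 2.} \emph{For any expansion history with $\epsilon\ge0$ and any temperature history:}
\begin{itemize}
\item[(a)] \emph{Every admissible interaction obeys (\ref{transfer}). The isentropic one attains the bound on any interval on which $\bar v<\rho$.}
\item[(b)] \emph{On an interval ending at $t_0$, an admissible interaction with $Q\le0$ exists if and only if the uncoupled solution is admissible there.}
\item[(c)] \emph{On $t\ge t_0$, an admissible interaction with $Q\le0$ exists if and only if (\ref{future}) holds.}
\end{itemize}

A matter era pushes the sign the other way. Write $\rho=Ma^{-3}+\rho_X$ with $M>0$. We say that there is a \emph{matter era} if, as $a\to0$, we have $a^n\rho_X\to0$, $\epsilon\to3/2$ and $\Omega\to0$, with $k$ bounded away from zero. Then $\kappa\ge Ca^{-3}$ for small $a$ and some $C>0$. For $\xi=1/(a^nv)$, inequality (\ref{gsl}) gives
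\begin{equation}
\xi'\ge-\frac{n\,\xi v}{v+\kappa}\ge-\frac{n}{a^n\kappa}\ge-\frac nC\,a^{3-n}.
\end{equation}
The right side is integrable at $N=-\infty$, so $\xi$ is bounded in the past. Thus $v\ge\text{const}\cdot a^{-n}>\rho_X$ for small $a$. The quantity $a^3\DM=M+a^3(\rho_X-v)$ then lies below $M$, while it tends to $M$ as $a\to0$. Consequently $Q<0$ at arbitrarily early times. If (\ref{future}) fails, $Q$ must also be positive at some time after $t_0$.

The criterion becomes explicit for a $\Lambda$CDM expansion, $\rho_X=\Lambda>0$, with $n=2$ and constant $k$. Define
\begin{equation}
s=\sqrt{\frac\Lambda v},\qquad m=\frac{M}{\Lambda a^3},\qquad
J=s+\frac k2\,ms^3,\qquad \delta=\frac{1-s^2}{ms^2}.
\end{equation}
Here $\ell=s'/s$ and $y=\frac32kms^2$, so $J'=s\sigma$. The GSL says that $J$ does not decrease, and $\bar v$ is obtained from the cubic $J=J_0$. Also $a^3\DM=M(1-\delta)$, so $Q$ has the sign of $-\delta'$, and $\DM>0$ means $\delta<1$. With $\Omega_\Lambda=\Lambda/\rho_0$,
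\begin{equation}
J_0=\sqrt{\frac{\Omega_\Lambda}{\Omega_0}}\left(1+\frac{k\,(1-\Omega_\Lambda)}{2\,\Omega_0}\right). \label{J0}
\end{equation}

Suppose that there is a matter era and that $Q$ keeps one sign, which must then be $Q\le0$. Since $\epsilon\to0$ in the future, (\ref{future}) requires $k\le1$. Moreover $\DM\to0$, so $s\to1$ and $J\to1$, which requires $J_0\le1$.

Conversely, let $k\le1$ and $J_0\le1$, so that $s_0<1$ and $0<\delta_0<1$. The function $J_1(s)=s+\frac k2s(1-s^2)$ is increasing on $(0,1)$, and $J_1(s_0)<J_0$. We can therefore choose $\tau\in(0,1]$ with $J_0=\tau+(1-\tau)J_1(s_0)$. Define a history, parametrized by $0<s<1$, through
\begin{equation}
\frac1\delta=1-\tau+\frac{2\tau}{k\,s(1+s)},\qquad m=\frac{1-s^2}{s^2\,\delta}.
\end{equation}
As $s$ grows, $\delta$ increases from $0$ and stays below $1$, while $m$ decreases from $\infty$ to $0$. Hence $s$ increases with $a$, $\DM>0$ and $Q<0$. Substitution gives $J=\tau+(1-\tau)J_1(s)$, which is non-decreasing and equals $J_0$ at $s_0$. Finally, $\Omega\le\delta/(1-s^2)\to0$ as $a\to0$. This history is admissible and has a matter era.

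\medskip\noindent\textbf{Result 3.} \emph{Assume a matter era and $\epsilon\ge0$. For every cutoff, the GSL excludes interactions with $Q\ge0$ at all times, including $Q=0$. Whenever (\ref{future}) fails, $Q$ must change from negative to positive. For a $\Lambda$CDM expansion with $n=2$ and constant $k$, this change of sign is unavoidable if and only if}
\begin{equation}
k>1\qquad\text{or}\qquad J_0>1 .
\end{equation}

For example, with $\Omega_\Lambda=0.7$ and $k=1$, Eq.~(\ref{J0}) gives $J_0>1$ for all $\Omega_0\le0.94$. If $\Omega_0\le\Omega_\Lambda$, then $J_0>1$ for every $k$.

In the case $\Omega_0=\Omega_\Lambda$ more can be said. By (\ref{gsl}) we have $v'<0$, so $v>\Lambda$ in the past. If $\Omega\to0$, then $a^3\DM$ tends to $M$ as $a\to0$, lies below $M$ for $0<a<1$, and equals $M$ today. The sign has therefore already changed. This last argument holds for every $n$ and every $b(N)$.

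\subsection{Standard horizons and the GSL}

Let $b$ be constant. For a cutoff that depends on $H$ alone, the condition $\nu=1$ of Result 1 gives $\ell=y$, that is, $v'=\frac12nk\rho'$. The unconditional models of this type are therefore exactly
\begin{equation}
\DE=\Lambda_0+\tfrac32\,nk\,H^2,\qquad \Lambda_0\ \text{constant}, \label{rvm}
\end{equation}
and they have $\sigma=y^2$. For every power-law entropy, the density takes the form known from running vacuum models \cite{Sola}. The case $n=2$, $b=1$, $\Lambda_0=0$ is the familiar result for the Hubble horizon \cite{JSS,Karami}.

For $\theta=1$, Result 1 also settles the usual nonlocal cutoffs.
\begin{itemize}
\item The particle horizon has $\mu>1$ and $\nu=0$. It is weakly unconditional, but not unconditional.
\item The sum $L=L_P+1/H$ has $\mu=1$ and $\nu=(HL)^{-3}<1$. It is unconditional.
\item The combination $L=\lambda_H/H+\lambda_EL_E$ considered in \cite{ACP}, with $\lambda_H,\lambda_E>0$, has $\mu=1-(\lambda_H+\lambda_E)/(HL)$ and $\nu=\lambda_H/(HL)^3$. For large $HL$ we get $\sqrt\mu+\sqrt\nu<1$, so it is not weakly unconditional.
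\end{itemize}

For the event horizon we can obtain a global statement. Take the area law, so that $\theta=b$, and put $u=HL_E$. We make no assumption on the sign of $\epsilon$. We have $\ell=1-1/u$ and $u'=u-1-\epsilon u$, so
\begin{equation}
\sigma=\frac{u-1}{u}-\frac{\epsilon u}{b},\qquad
u'=\frac{(u-1)(u-b)}{u}+b\,\sigma. \label{event}
\end{equation}
Assume that the GSL holds for all $N\ge N_1$, and that $u>\max\{1,b\}$ at some such time. Then $u$ keeps increasing, and $u'/u\ge(1-1/u)(1-b/u)$ is bounded below by a positive constant. Hence $\int^\infty dN/u$ is finite.

On the other hand, $[\ln(L_E/a)]'=-1/u$, and $L_E/a\to0$ because it is the tail of a convergent integral. This known property of the event horizon is used for another purpose in \cite{Kumar}. It requires $\int^\infty dN/u=\infty$, a contradiction. Thus $u\le\max\{1,b\}$. For $b\le1$, the first equation in (\ref{event}) then gives $\epsilon\le b(u-1)/u^2\le0$.

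\medskip\noindent\textbf{Result 4.} \emph{If the GSL holds on the event horizon from some time onward, then $HL_E\le\max\{1,b\}$ from that time onward. For $b\le1$ this requires $\dot H\ge0$. De Sitter space is then the only such future that satisfies the null energy condition, whatever the interaction.}

\medskip
The bound is attained by de Sitter space for $b\le1$, and by the power law $\epsilon=1-1/b$ for $b>1$. The result removes both the choice of equation of state in \cite{WGA} and the hypothesis $r'<0$ in \cite{ACP}.

\subsection{Ricci and Ricci-like cutoffs}

We take $n=2$, constant $k$, and
\begin{equation}
\DE=3(\alpha H^2+\beta\dot H),\qquad \Omega=\alpha-\beta\epsilon,\qquad \beta>0 .
\end{equation}
In the conventions of \cite{ACP}, the Ricci model is $(\alpha,\beta,k)=(2c^2,c^2,c^2)$ and the Ricci-like model has $k=1$. At $q=0$ the dark energy fraction is $\Omega_t\equiv\alpha-\beta$. We assume $0<\Omega_t<1$, as is needed for a transition to acceleration. A history is now a locally Lipschitz function $\epsilon(N)$ with $0<\Omega<1$, and $\epsilon$ may have either sign.

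Inserting $\ell=\epsilon+\beta\epsilon'/(2\Omega)$ in (\ref{sigma}), we find that wherever $\epsilon\ge0$ the GSL is equivalent to
\begin{equation}
\epsilon'\ge\Phi(\epsilon)\equiv-\frac{2\,\Omega\,\epsilon\,D}{\beta\,(\Omega+k\epsilon)},\qquad
D\equiv\Omega+k\epsilon-k=\alpha-k+(k-\beta)\,\epsilon . \label{Phi}
\end{equation}
Define
\begin{equation}
(\epsilon_*,\Omega_*)=
\begin{cases}
\left(\dfrac{k-\alpha}{k-\beta},\ \dfrac{k(\alpha-\beta)}{k-\beta}\right), & k>\alpha,\\[3mm]
(0,\ \alpha), & k\le\alpha .
\end{cases}
\end{equation}
Then $0\le\epsilon_*<1$, $\Omega_*=\alpha-\beta\epsilon_*$ and $\Phi(\epsilon_*)=0$. The affine function $D$ is non-negative at $\epsilon_*$ and positive at $\alpha/\beta$. Hence $\Phi<0$ between these two values.

Just above $\epsilon_*$ we have $\Phi\ge-C(\epsilon-\epsilon_*)$ for some constant $C$, so $(\epsilon-\epsilon_*)e^{CN}$ cannot decrease there. A history that starts above $\epsilon_*$ therefore never reaches it. This applies to every history that is decelerating at some time.

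Inequality (\ref{Phi}) can be integrated in closed form. Let
\begin{equation}
\Psi(\epsilon)=\frac\beta2\left[\frac1{\alpha-k}\ln\frac\epsilon D+\frac1{\alpha-\beta}\ln\frac D\Omega\right], \label{Psi}
\end{equation}
where the first term in the bracket is replaced by $-1/D$ if $\alpha=k$. Differentiation gives
\[
\frac{d\Psi}{d\epsilon}=\frac\beta2\left[\frac1{\epsilon D}+\frac{k}{D\,\Omega}\right]=-\frac1\Phi>0 .
\]
For $\epsilon>\epsilon_*$, the GSL thus holds if and only if $\Psi(\epsilon)+N$ is non-decreasing.

We turn to the sign of the interaction. From (\ref{cons}), $\Gamma=\beta\epsilon'+(3-2\epsilon)(1-\Omega)$. The GSL reads $\Gamma\ge\Gamma_{\min}(\epsilon)$, where
\begin{equation}
\Gamma_{\min}=\beta\Phi+(3-2\epsilon)(1-\Omega)=3-2\epsilon-3\Omega+\frac{2k\epsilon\,\Omega}{\Omega+k\epsilon}.
\end{equation}
This function is strictly concave, since $d^2\Gamma_{\min}/d\epsilon^2=-4k^2\alpha^2/(\Omega+k\epsilon)^3$. At the ends of the accelerated range it takes the values
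\begin{equation}
\Gamma_{\min}(\epsilon_*)=(3-2\epsilon_*)(1-\Omega_*),\qquad
\Gamma_{\min}(1)=\frac{k+(1-k)\,\Omega_t-3\,\Omega_t^2}{k+\Omega_t}. \label{ends}
\end{equation}
If both are non-negative, then $\Gamma>0$ for all $\epsilon_*<\epsilon<1$.

If one of them is negative, follow the isentropic history $\epsilon'=\Phi$ from a value slightly above $1$. Along it $\epsilon$ decreases and $\Gamma=\Gamma_{\min}$. When $\Gamma_{\min}(1)<0$, the interaction is negative just after acceleration begins. When $\Omega_*>1$, the history approaches the value of $\epsilon$ in $(\epsilon_*,1)$ at which $\Omega=1$. There $\Gamma_{\min}=\beta\Phi<0$, so the interaction is negative shortly before. In both cases we can then hold $\epsilon$ constant, which (\ref{Phi}) allows. This gives a history that obeys the GSL forever and has $Q<0$ during part of its accelerated era.

\medskip\noindent\textbf{Result 5.} \emph{Consider the Ricci-like histories that start in deceleration and obey the GSL.}
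\begin{itemize}
\item[(a)] \emph{At all later times $q>\epsilon_*-1\ge-1$ and $r>1/\Omega_*-1$.}
\item[(b)] \emph{If $q=0$ at redshift $z_t>0$ and $q_0<0$, then $\ln(1+z_t)\ge\Psi(1)-\Psi(\epsilon_0)$, with equality for the isentropic history.}
\item[(c)] \emph{All these histories have $Q>0$ whenever $q<0$ if and only if}
\begin{equation}
\Omega_*\le1\qquad\text{and}\qquad 3\,\Omega_t^2+(k-1)\,\Omega_t\le k . \label{region}
\end{equation}
\emph{In that case $\Gamma$ is at least the smaller of the two values in (\ref{ends}).}
\end{itemize}

For the Ricci model, (\ref{region}) reduces to $c^2\le1/2$, and then $\Gamma\ge1-2c^2$ during the whole accelerated era. This covers the value $c^2\simeq0.46$ of \cite{Gao}. Part (b) becomes independent of $c$:
\begin{equation}
(1+z_t)^2\ge\frac{1-q_0}{1+q_0}. \label{zt}
\end{equation}
For instance, $q_0=-0.55$ requires $z_t>0.85$ for any interaction.

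For the Ricci-like model with $k=1$, the region (\ref{region}) is
\begin{equation}
\alpha\le1,\qquad \alpha-\beta\le\frac1{\sqrt3}.
\end{equation}
For $\alpha<1$, part (a) gives $r>(1-\alpha)/(\alpha-\beta)$, so dark matter can never become negligible. As an illustration, $\alpha=0.85$ and $\beta=0.5$ give $q>-0.7$ and $r>3/7$, with $\Gamma>0.46$ whenever the expansion accelerates.

\section{Discussion}

The new step in this work is to impose the GSL on whole histories. The instantaneous bounds of \cite{ACP} allow either sign of the interaction. Integrating them yields criteria that are both necessary and sufficient.

For a general cutoff, Result 2 decides from the expansion history, the present dark energy density and the parameters $n$ and $k$ whether the interaction can remain non-positive. A matter era forces it to be negative at early times. For a $\Lambda$CDM expansion with the area law, it must later turn positive unless $k\le1$ and $J_0\le1$. The change of sign that is usually put into the coupling by hand \cite{SunYue,Guo} then follows from the GSL. For the Ricci and Ricci-like cutoffs, a negative interaction during acceleration is possible exactly outside the region (\ref{region}). Result 1 identifies the cutoffs on which the law places no constraint at all. Among those built from $H$ and its derivatives in the region $\dot H<0$, only (\ref{rvm}) is unconditional.

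These statements hold within the thermodynamic model of \cite{JSS,ACP}: a flat background, two fluids at a common temperature, no chemical potentials, and a horizon entropy assigned to the cutoff. The early-time part of Result 3 extends this model back through the matter era and neglects radiation and baryons. Its general form also needs $TL$ to stay bounded, although the case $\Omega_0=\Omega_\Lambda$ does not. The numbers quoted are evaluations of closed formulas, and we have made no fit to data. If observations violate (\ref{transfer}) or (\ref{zt}), no choice of coupling can restore agreement, and either the holographic model or one of these assumptions must be abandoned. The extension to fluids at different temperatures remains open.

\end{document}
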